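\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Proof of explosive synchronization and hysteresis in a ring of coupled oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Explosive synchronization (ES) has been seen numerically in a nearest-neighbor ring of phase oscillators with alternating frequencies. We prove that a ring can have true hysteresis over a range of couplings independent of its size $N$. Without coupling weights, it suffices to move eight oscillators of the known configuration. If a small fixed fraction is moved, the probability of ever locking is exponentially small in $N$, although a stable locked state exists. With weights $|\omega_i-\omega_j|^\alpha$, every $\alpha>0$ and every positive continuous frequency density on an interval, symmetric or not, admit a configuration in which incoherence and locking coexist over an arbitrarily large ratio of couplings. For evenly spaced frequencies the two branches have order parameters arbitrarily close to $0$ and $1$.
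\end{abstract}

\keywords{Explosive synchronization; Kuramoto model; Hysteresis}
\maketitle

\begin{quotation}
\textbf{An explosive transition needs an asynchronous state that survives after synchrony has become possible. Simulations cannot distinguish such a state from a very long transient, and mean-field theory does not apply when each oscillator has two neighbors. We identify two local mechanisms that keep a ring asynchronous forever. One is a group of five oscillators that cannot return to rest once it has started to slip. The other is a fast oscillator that holds its neighbors in antiphase, so that their forces on it cancel. The first gives hysteresis in the unweighted ring. The second gives a complete jump of the order parameter, and a loop of any width, in the weighted ring.}
\end{quotation}

\section{Introduction}
Explosive synchronization (ES) is an abrupt and hysteretic transition between incoherence and synchrony \cite{review}. G\'omez-Garde\~nes et al.\ \cite{gomez} found it in scale-free networks whose frequencies are correlated with the degrees. Leyva et al.\ \cite{leyva} obtained it in random and all-to-all networks by weighting each link with its frequency mismatch. Exact theories have relied on a mean field. Vlasov et al.\ \cite{vlasov} solved the star with infinitely many leaves, where the incoherent state is neutrally stable. Xu et al.\ \cite{xu} derived a criterion for globally coupled populations, and Novaes \cite{novaes} recently found unbounded hysteresis in a globally coupled model on a torus.

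On a ring, the locked states are well understood. Strogatz and Mirollo \cite{sm} related locking in one dimension to the partial sums of the frequencies. Ottino-L\"offler and Strogatz \cite{os} compared the thresholds of rings and chains. Tilles et al.\ \cite{tilles} and Delabays et al.\ \cite{delabays} studied the coexistence of several locked states. These works do not decide whether an unlocked state persists above the threshold.

The closest work is that of Chen et al.\ \cite{chen}. They placed evenly spaced frequencies on a ring in alternating order and observed a ``mixed'' ES, in which a cluster grows gradually and then absorbs the rest of the ring at once. Their theory contains a constant fitted to simulations and puts the bistable region between the couplings $3/4$ and $1$, a ratio of $4/3$. With weights $|\omega_i-\omega_j|^\alpha$ they found pure ES only at $\alpha=1$, and a continuous transition for $\alpha>1$. They also concluded that the frequency distribution has to be symmetric. A mixed ES was later reported on a two-dimensional lattice \cite{lattice}, while Kim \cite{kim} found no significant hysteresis in simulations of regular lattices. We know of no published proof of ES on a ring with a hysteresis window independent of $N$.

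Here we give such a proof, and we show that the weighted ring is subject to none of the restrictions above. Section II defines the model and states the result without weights, which is proved in Sec.~III. Section IV treats the weighted ring. Section V discusses what remains open. All results are analytical.

\section{Model and results}
We use the normalization of Ref.~\cite{chen},
\begin{equation}\label{model}
\dot\theta_i=\omega_i+\frac{\epsilon}{3}\left[\sin(\theta_{i+1}-\theta_i)+\sin(\theta_{i-1}-\theta_i)\right],
\end{equation}
with indices modulo $N$. Put $K=\epsilon/3$ and $\nu_i=\omega_i-\bar\omega$, where $\bar\omega$ is the mean frequency, and pass to the frame rotating at $\bar\omega$. Phases are followed continuously in $\mathbb R$.

Bond $i$ carries the phase difference $\phi_i=\theta_{i+1}-\theta_i$. It \emph{slips} if its rate $\liminf_{t\to\infty}|\phi_i(t)|/t$ is positive. A \emph{locked state} is an equilibrium, and \emph{stable} means exponentially stable up to a common rotation. The order parameter is
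\[
R=\limsup_{T\to\infty}\frac1T\int_0^T r\,dt,\qquad r=\frac1N\Big|\sum_i e^{\mathrm i\theta_i}\Big|.
\]

Let $N$ be even and $h=1/(N-1)$. The configuration of Ref.~\cite{chen}, which we call $\mathcal A_0$, is
\begin{equation}
\nu_i=-\nu_{N+1-i}=(-1)^i\left(i-\tfrac12\right)h,\qquad 1\le i\le N/2 .
\end{equation}
The configuration $\mathcal A_k$ has the same frequencies, with $8k$ of them moved. Remove the nodes $i\le4k$ and $i>N-4k$ and close the gap. For $l=1,\dots,2k$, insert after node $i_l=N/2-3l$ a group of four nodes with frequencies
\begin{equation}
-(-1)^{i_l}\,(x_l,\,-x_l,\,x_l',\,-x_l'),\qquad x_l=(2l-\tfrac32)h,\quad x_l'=(2l-\tfrac12)h .
\end{equation}
The other nodes keep their labels.

\begin{theorem}\label{t1}
There are constants $\delta,c>0$ such that the following holds for $\mathcal A_k$, for all large even $N$ and all $0\le k\le\delta N$.

(a) There is no locked state for $\epsilon<3/4$. For $\epsilon\ge3/4+2/N$ there is a stable locked state with
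\begin{equation}\label{R}
R=\frac{4\epsilon}{3}\left(\sin\frac\varphi2+\frac13\sin\frac{3\varphi}2\right)+O\Big(\sqrt{\tfrac{k+1}{N}}\Big),\qquad\varphi=\arcsin\frac3{4\epsilon}.
\end{equation}

(b) If $k=0$ and $3/4-\delta\le\epsilon<3/4$, at least $N/25$ bonds slip, for every initial condition.

(c) Let $k\ge1$ and $|\epsilon-3/4|\le\delta$, and let the initial phases be independent and uniform. With probability at least $c$, at least $N/25$ bonds slip.

(d) Under the assumptions of (c), with probability at least $1-e^{-ck}$, at least $ck$ bonds slip at a rate of at least $c$.

Parts (c) and (d) hold on open sets of initial phases that do not depend on $\epsilon$. They remain true if $\epsilon$ varies arbitrarily in time within the window.
\end{theorem}

Parts (a) and (b) show that the transition of Ref.~\cite{chen} is discontinuous. The locked branch ends at $R=2\sqrt2/3$, and a finite fraction of all bonds breaks there at once. Parts (a) and (c) give hysteresis for $3/4+2/N\le\epsilon\le3/4+\delta$ once eight oscillators are moved. For $k$ proportional to $N$, part (d) shows that the basins of all locked states together have exponentially small volume in this window.

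\section{Theoretical analysis}
\emph{The locked branch.} A node with $|\nu_i|=1/2$ can be at rest only if $2K\ge1/2$, that is, $\epsilon\ge3/4$. For existence we use the standard construction \cite{sm,os}, written with bond weights $w_e$ for later use. In this section $w_e=1$. If the numbers $S_e$ satisfy $S_e-S_{e-1}=\nu_e$ around the ring, then for any $f$ the choice
\begin{equation}\label{lock}
\phi_e=\arcsin\frac{f-S_e}{Kw_e}
\end{equation}
balances every node. It is a locked state if $\sum_e\phi_e\in2\pi\mathbb Z$. It is stable if all arguments lie in $(-1,1)$, because the Jacobian is then minus a graph Laplacian with positive weights.

For $\mathcal A_0$ we have $S_i=(-1)^i\min(i,N-i)h/2$. In $\mathcal A_k$ the old bonds keep these values, and the bond closing the gap has the value $S_{4k}=S_{N-4k}$. Group $l$ adds four bonds with the sign of $S_{i_l}$ and magnitudes $|S_{i_l}|-x_l$, $|S_{i_l}|$, $|S_{i_l}|-x_l'$, $|S_{i_l}|$. Thus $|S_e|\le Nh/4$, and for $\epsilon\ge3/4+2/N$ every $|f|\le K/N$ is admissible.

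Take $f=0$ first. Put $b_i=\arcsin(|S_i|/K)$ and $\varrho=\sqrt{(k+1)/N}$. Then
\[
\sum_{j=1}^i(-1)^jb_j=\tfrac12(-1)^ib_i+\tfrac12\sum_{j=1}^i(-1)^j(b_j-b_{j-1}).
\]
The arcsine is convex on $[0,1]$ and H\"older continuous with exponent $1/2$. The increments $b_j-b_{j-1}$ are therefore $O(N^{-1/2})$ and monotone on each half of the ring, so the last sum is $O(N^{-1/2})$. In particular, the removed bonds contribute $O(\varrho)$. The bonds added by group $l$ contribute $-(-1)^{i_l}\Gamma_l$, where $\Gamma_l$ decreases with $l$. The $2k$ groups together contribute at most $\Gamma_1-\Gamma_{2k}=O(\varrho)$ in modulus.

Hence $\sum_e\phi_e=O(\varrho)$. Every $\phi_e$ increases with $f$ at a rate of at least $1/K$, so for small $\delta$ an admissible $f$ makes the sum zero. By monotonicity this changes each partial sum by $O(\varrho)$. All but $O(k)$ nodes then have $\theta_{i+1}=-(-1)^ib_i/2+O(\varrho)$, up to a common constant. The sines of these phases alternate and cancel to the same accuracy, which leaves
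\[
R=\int_0^1\cos\Big(\frac12\arcsin\frac{3x}{4\epsilon}\Big)dx+O(\varrho).
\]
This is Eq.~(\ref{R}), and (a) is proved.

\emph{Five oscillators that cannot come to rest.} For the rest of this section we use $\int K\,dt$ as time, so that
\begin{equation}\label{bond}
\dot\phi_i=(\nu_{i+1}-\nu_i)/K+\sin\phi_{i+1}-2\sin\phi_i+\sin\phi_{i-1}.
\end{equation}
Label five consecutive nodes $1,\dots,5$ and set
\[
p=\tfrac\pi2-\phi_1,\qquad q=\tfrac\pi2-\phi_2,\qquad u=\phi_3-\tfrac\pi2,\qquad v=-\phi_4-\tfrac\pi2 .
\]
Let $\Sigma$ be the set where $p,q\in[0,\pi]$ and $v=\pi$ modulo $2\pi$. Write $H(x)=1-\cos x$.

\begin{lemma}\label{l1}
There are $\delta_0,T>0$ with the following property. Suppose that $(\nu_1,\dots,\nu_5)/K$ stays within $\delta_0$ of $(0,0,0,2,-2)$ in each entry. Then, whatever the rest of the ring does, a solution in $\Sigma$ returns to $\Sigma$ within time $T$ with $v$ increased by $2\pi$.
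\end{lemma}

\emph{Proof.} We first take the exact values $(0,0,0,2,-2)$. The rest of the ring enters only through $I=1-\sin\phi_0$ and $I'=1-\sin\phi_5$, which we treat as arbitrary measurable inputs with values in $[0,2]$. Equation (\ref{bond}) becomes
\begin{equation}\label{five}
\begin{aligned}
\dot p&=I-2H(p)+H(q), &\qquad \dot q&=H(p)-2H(q)+H(u),\\
\dot u&=2H(u)+H(v)-H(q), &\qquad \dot v&=2H(v)+H(u)+I'.
\end{aligned}
\end{equation}
Let the solution start in $\Sigma$ with $v(0)=\pi$.

We claim that $0<p,q<\pi$ for all $t>0$. We have $-2H(p)\le\dot p\le4-2H(p)$, and likewise for $q$. So $[0,\pi]$ is invariant, and either variable can be at an endpoint at time $t$ only if it has been there throughout $[0,t]$. If $q\equiv0$, then $H(u)\equiv0$ and hence $H(v)=\dot u=0$, contrary to $v(0)=\pi$. If $q\equiv\pi$, then $H(u)\equiv2$, so $u$ is constant, although $\dot u\ge2$. Finally, $p\equiv0$ forces $q\equiv0$, and $p\equiv\pi$ forces $q\equiv\pi$. This proves the claim.

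Next we show that $v\to\infty$. Suppose that the nondecreasing function $v$ is bounded. Then $H(u)$ and $H(v)$ are integrable. Being Lipschitz, they tend to zero, so after shifts by multiples of $2\pi$ we have $u,v\to0$ and $v\le0$. The equation for $u$ shows that $H(q)$ is integrable, and that for $q$ shows the same for $H(p)$. Thus $p,q\to0$. Now Eq.~(\ref{five}) gives the identity
\begin{equation}
\frac{d}{dt}(p+2q-3u+4v)=I+4I'+5H(v)\ge0 .
\end{equation}
The combination on the left tends to zero, so it is never positive:
\begin{equation}\label{key}
p+2q\le3|u|+4|v|.
\end{equation}
The positive function $y=\min(p,q)$ satisfies $\dot y\ge-H(y)\ge-y^2/2$ almost everywhere, whence $y\ge(2-o(1))/t$. By Eq.~(\ref{key}) and the Cauchy--Schwarz inequality,
\[
\dot v\ge(1-o(1))\Big(v^2+\frac{u^2}2\Big)\ge(1-o(1))\frac{(3|u|+4|v|)^2}{34}\ge\frac{36-o(1)}{34\,t^2}.
\]
Integration from $t$ to $\infty$ gives $\liminf t|v|\ge18/17$. But $\frac{d}{dt}|v|^{-1}=\dot v/v^2\ge1-o(1)$ gives $\limsup t|v|\le1$. This contradiction shows that $v\to\infty$.

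We finish with a compactness argument of the kind used in persistence theory \cite{butler}. If the lemma is false, then for each $n$ there is a solution that starts in $\Sigma$ with $v=\pi$, has frequency errors at most $1/n$, and does not make the required return by time $n$. These solutions are uniformly Lipschitz. Along a subsequence they converge locally uniformly, and their inputs converge weakly. The inputs enter linearly, so the limit solves Eq.~(\ref{five}). By the two previous steps there are $0<t_1<t_2$ such that $v<3\pi$ on $[0,t_1]$, $v(t_2)>3\pi$, and $0<p,q<\pi$ on $[t_1,t_2]$. These strict inequalities hold for the $n$th solution when $n$ is large. It therefore meets $\Sigma$ with $v=3\pi$ before time $t_2$, a contradiction. \hfill$\square$

By iteration, a solution that meets $\Sigma$ once has $\liminf v/t\ge2\pi/T$. We may assume $\delta_0\le0.1$. Then $\Sigma$ is reached from the open set
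\begin{equation}\label{open}
1<p<2,\qquad1<q<2,\qquad\pi-0.1<v<\pi,
\end{equation}
since $\dot v\ge3$ and $|\dot p|,|\dot q|\le5$ on the way. This set has probability $P_0=0.1/(2\pi)^3$. The same conclusions hold after reflecting the ring or reversing the signs of all phases and frequencies.

In $\mathcal A_k$, take the last three nodes of group $l$ together with nodes $i_l+1$ and $i_l+2$. Their frequencies are $\pm(0,0,0,\frac12,-\frac12)+O(k/N)$, and $K=\frac14+O(\delta)$. Lemma~\ref{l1} applies for small $\delta$. The $2k$ events (\ref{open}) involve disjoint sets of bonds, and any $N-1$ initial phase differences are independent modulo $2\pi$. By the Chernoff bound, at least $kP_0$ of the events occur with probability at least $1-e^{-kP_0/4}$. This proves (d).

\emph{Spreading of slips.} Call $s_i=|\nu_{i+1}-\nu_i|/(4K)$ the load of bond $i$. We say that the bond slips \emph{forward} if it slips in the direction of $\nu_{i+1}-\nu_i$.

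\begin{lemma}\label{l2}
Suppose that two adjacent bonds have frequency differences of opposite signs and loads in $[0.95,1.01]$. If one slips forward, so does the other.
\end{lemma}

\emph{Proof.} Orient both phase differences in their forward directions. Write them as $x+\pi/2$ for the slipping bond and $y+\pi/2$ for the other. Equation (\ref{bond}) gives
\[
\dot x\le2.04+2H(x)+H(y),\qquad\dot y\ge-0.2+2H(y)+H(x).
\]
Consider the windows $|y-2\pi n|\le0.46$ with $n\in\mathbb Z$, and note that $H(0.46)=0.1039\ldots$. Between windows, $\dot y>0.007$. So $y$ visits the windows in increasing order and crosses each gap in bounded time.

Inside a window, $\dot x\le2.15+2H(x)$ and $\dot y\ge H(x)-0.2$. If $x$ increased by $4\pi$ during one visit, it would traverse a whole arc on which $H(x)\ge0.2$. During that traversal $y$ would increase by at least
\[
\int_0^{2\pi}\frac{H(x)-0.2}{2.15+2H(x)}\,dx=\pi\Big(1-\frac{2.55}{\sqrt{4.15^2-4}}\Big)>0.93,
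\]
which exceeds the width $0.92$ of the window. Thus $x$ gains a bounded amount per window and per gap. It follows that $x(t)-x(0)\le C[y(t)-y(0)+2\pi]$ for a constant $C$. \hfill$\square$

For small $\delta$, the old bonds with $0.476N\le i\le0.524N$ have loads in $[0.95,1.01]$. If $k=0$ and $\epsilon<3/4$, the middle bond has load $3/(4\epsilon)>1$ and slips forward by Eq.~(\ref{bond}). Lemma~\ref{l2} carries the slips through the whole range, which proves (b).

If $k\ge1$, impose the event (\ref{open}) on the right of group $1$ and its mirror image on the left of group $2k$. This has probability $P_0^2$. Bonds $i_1+1$ and $i_{2k}-1$ then slip forward, and Lemma~\ref{l2} carries the slips outward. They reach $0.048N-O(k)\ge N/25$ bonds, which proves (c). None of these arguments required $K$ to be constant.

\section{Influence of coupling weight on the hysteresis loop}
We now use the weights of Refs.~\cite{leyva,chen},
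\begin{equation}\label{weighted}
\dot\theta_i=\nu_i+K\left(w_i\sin\phi_i-w_{i-1}\sin\phi_{i-1}\right),\qquad w_i=|\omega_{i+1}-\omega_i|^\alpha .
\end{equation}
For each $N$ let the frequencies be given in $[0,1]$. Assume that their empirical distribution converges to a density $g$ that is bounded away from zero on compact subsets of $(0,1)$. This covers evenly spaced frequencies and, almost surely, independent samples from any such $g$.

A solution is \emph{$\eta$-incoherent} if $R\le\eta$ and no more than $\eta N$ oscillators share an average frequency. Here $i$ and $j$ share an average frequency if $(\theta_i-\theta_j)/t\to0$.

\begin{theorem}\label{t2}
Fix $\alpha>0$, $0<\eta<1/2$ and $\Lambda>2$. For every sufficiently large $\epsilon_0$, and then all sufficiently large $N$, the frequencies can be placed on the ring so that the following holds with $\kappa=\epsilon/\epsilon_0$.

(a) For $1/\Lambda\le\kappa\le1-\eta$, every solution is $\eta$-incoherent.

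(b) For $\kappa\ge1+\eta$, there is a stable locked state.

(c) All solutions starting in a fixed nonempty open set are $\eta$-incoherent for every $\kappa\in[1/\Lambda,\Lambda]$. This remains true if $\kappa$ is swept within this interval with $|\dot\kappa|\le\zeta$, where $\zeta>0$ is independent of $N$.

(d) For evenly spaced frequencies and even $N$, the placement can be chosen with two further properties. The locked state in (b) has $R\ge1-\eta$. There is also a $\Lambda'$, independent of $N$, such that for $\kappa\ge\Lambda'$ every solution satisfies $\dot\theta_i\to0$ for all $i$.
\end{theorem}

In case (d), the forward branch stays near $R=0$ at least up to $\Lambda\epsilon_0$, while the backward branch stays near $R=1$ down to about $\epsilon_0$. This is pure ES, and $\Lambda$ is arbitrary.

The proof describes a cell structure, analyzes its dynamics, and then builds it from the given frequencies.

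\emph{The cells.} Let $b$ be the distance from the mean of $g$ to the nearer end of $[0,1]$, and put $a=b/40$. Choose $d\in(0,a]$ so that every interval of length $d$ has $g$-mass below $1/4$. Choose the positive constants
\[
\chi,\quad1/J,\quad\beta,\quad\zeta,\quad\tau,\quad1/L,\quad1/m,\quad1/K_0
\]
in this order, each sufficiently small given the previous ones. Here $J$ and $m$ are integers, $L$ is an even integer, and $K_0=\epsilon_0/3$. A constant $\xi\in(0,\zeta]$ is fixed below, and $N$ is taken large last. Implied constants in $O(\cdot)$ depend only on $\alpha,\eta,\Lambda$ and $g$. Put
\[
\sigma=\frac{\sin^2\beta}{4\Lambda^2},\qquad\chi'=(1-\sigma)\chi,\qquad a_j=a\Big(1+\frac jJ\Big),\qquad S_i=\nu_1+\dots+\nu_i .
\]

The ring will consist of $n$ cells joined by bonds that we call \emph{links}, one of which is bond $N$. A cell is a block $A$ of $m_A$ nodes, followed by one node $B$, the \emph{rotor}, and a block $C$ of $m_C$ nodes. Each cell has a class $j\in\{1,\dots,J\}$, and no class contains more than $2N/J$ nodes. We require the following, with errors of at most $\zeta$ in the equalities.
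\begin{itemize}
\item[(C1)] $m_A/m=(1-\chi)/2$ and $m_C/m=(1+\chi)/2$. Neighbors within a block differ in frequency by at least $d$.
\item[(C2)] Up to a common sign, $\nu_B=a_j$, $\sum_A\nu_i=-(1-\chi')a_j/2$ and $\sum_C\nu_i=-(1+\chi')a_j/2$.
\item[(C3)] Both bonds of the rotor have $K_0w_i=a_j/2$.
\item[(C4)] Every link has $\xi/2\le K_0w_i\le\xi$ and $|S_i|\le\xi/4$.
\end{itemize}
The next lemma shows that the blocks move rigidly.

\begin{lemma}\label{l3}
Given $M$, $w_->0$ and $\gamma\in(0,1)$, there is $F_0>0$ with the following property. On a path of at most $M$ nodes with weights in $[w_-,1]$, let $V=\sum_ew_eH(\phi_e)$ and $\dot\theta=-\nabla V+F(t)$, where $|F_i|\le F_0$. Then each $\phi_e$ eventually stays within $\gamma$ of a fixed multiple of $\pi$. If initially $V<w_-H(\gamma)$, each $\phi_e$ stays within $\gamma$ of a fixed multiple of $2\pi$ from the start.
\end{lemma}

\emph{Proof.} Each $w_e\sin\phi_e$ is, up to sign, a partial sum of the components of $\nabla V$. Hence $|\nabla V|\ge w_-M^{-1/2}\max_e|\sin\phi_e|$. This is bounded below on the level set $V=w_-H(\gamma)$, so $\dot V<0$ there for small $F_0$. The second claim follows.

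For the first claim, surround each point whose coordinates $\phi_e$ are multiples of $\pi$ by a large cube of half-width $\gamma$ and a small cube of half-width $\gamma'<\gamma/2$. For small $F_0$ we have $|F|\le|\nabla V|/2$ outside the small cubes, and there
\[
\dot V\le-\tfrac12|\nabla V|^2\le-\tfrac13|\nabla V|\,|\dot\theta|.
\]
So the solution cannot stay outside the small cubes forever. Moreover, each passage from a small cube to the boundary of its large cube lowers $V$ by at least some $c_1>0$ independent of $\gamma'$. Over a small cube, $V$ varies by at most $M\gamma'^2/2$, which we make smaller than $c_1/2$. Each cycle of entering a small cube, leaving its large cube and entering a small cube again thus lowers $V$ by at least $c_1/2$. Since $V$ is bounded, there are finitely many cycles. \hfill$\square$

\emph{The incoherent branch.} After division by $K$, the frequencies and the outside forces acting on a block are $O(1/K_0)$. Lemma~\ref{l3} therefore applies to each block, with $M=m$, $w_-=d^\alpha$ and $\gamma=\zeta/m$. Eventually, after fixed multiples of $\pi$ are subtracted, all phases of a block stay within $\zeta$ of the phase of its node next to $B$. Let $\Theta_A$ and $\Theta_C$ be the means of these shifted phases. By symmetry, take the sign in (C2) to be positive. Define
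\begin{gather*}
X=\theta_B-\tfrac12(\Theta_A+\Theta_C),\qquad Y=\tfrac12(\Theta_A-\Theta_C),\\
D=1-\kappa\sin X\cos Y,\qquad E=\kappa\cos X\sin Y .
\end{gather*}
Internal forces cancel when Eq.~(\ref{weighted}) is summed over a block, and the link forces are $O(\zeta)$. Since $\kappa\sin(X\mp Y)=1-D\mp E$, we obtain $\dot\theta_B=a_jD+O(\zeta)$ and
\begin{equation}\label{blocks}
\dot\Theta_A=a_j\frac{\chi'-D-E+O(\zeta)}{(1-\chi)m},\qquad
\dot\Theta_C=a_j\frac{-\chi'-D+E+O(\zeta)}{(1+\chi)m}.
\end{equation}
With $\mu=1/[(1-\chi^2)m]\le\zeta$, this gives
\begin{equation}\label{XY}
\dot X=a_jD+O(\zeta),\qquad\dot Y=\mu a_j\left[\chi'-\chi D-E+O(\zeta)\right].
\end{equation}

We remove the fast angle $X$ by the usual change of variables of averaging theory \cite{sanders}. In the region $\kappa|\cos Y|\le1-\eta$, where $D\ge\eta$, put
\[
\Omega=\sqrt{1-\kappa^2\cos^2Y},\qquad U=\int_0^X\frac{\chi(\Omega-D)-E}{D}\,dX',\qquad Z=Y-\mu U .
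\]
Over one period of $X$, the function $\Omega/D$ has mean $1$ and $E/D$ has mean $0$. So $U$ is periodic in $X$, and $U$ and its first derivatives in $X,Y,\kappa$ are $O(1)$. For $|\dot\kappa|\le\zeta$, Eq.~(\ref{XY}) yields
\begin{equation}\label{Z}
\dot Z=\mu a_j\left[\chi(1-\sigma-\Omega)+O(\zeta)\right],\qquad Z=Y+O(\zeta).
\end{equation}
This holds at every instant spent in the region, so no error accumulates with time.

Let $\Pi=\pi/2+\pi\mathbb Z$. If $Z\in\Pi$, then $\Omega=1-O(\zeta)$, and the bracket in Eq.~(\ref{Z}) is at most $-\chi\sigma/2$. If $Z$ is at least $\beta$ away from $\Pi$, then
\[
1-\Omega\ge\frac{\cos^2Y}{2\Lambda^2}\ge2\sigma-O(\zeta),
\]
and the bracket is at least $\chi\sigma/2$.

In case (a), every $Y$ lies in the region. The variable $Z$ cannot cross a point of $\Pi$ upward, and it increases steadily when it is at least $\beta$ away from $\Pi$. Hence it eventually stays within $\beta$ of one point of $\Pi$.

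In case (c), start with $V<d^\alpha H(\gamma)$ in every block and $|Y-\pi/2+\beta/2|<\beta/4$ in every cell. These conditions define a nonempty open set, and the blocks are rigid from the start. While $Z\in[\pi/2-\beta,\pi/2]$, we have $\kappa|\cos Y|\le2\Lambda\beta<1-\eta$, so Eq.~(\ref{Z}) is valid. It points inward at both ends of this interval, and $Z$ never leaves.

In both cases, every cell eventually has $Y$ within $2\beta$ of a fixed point of $\Pi$, so that $D=1+O(\beta)$. By Eq.~(\ref{blocks}), the phase $\Phi=[(1-\chi)\Theta_A+(1+\chi)\Theta_C]/2$ then obeys
\begin{equation}
\dot\Phi=\mp\frac{a_j}{m}\left[1+O(\beta)\right],
\end{equation}
according to the sign in (C2). Each node of $A$ or $C$ has phase $\Phi+\mathrm{const}+O(\beta)$.

For two cells of different classes, the difference $\Psi$ of their phases $\Phi$ satisfies $\dot\Psi=\Delta[1+O(J\beta)]$, where $\Delta$ is a constant with $|\Delta|\ge a/(Jm)$. Their blocks thus share no average frequency. Also, for any constant $\psi$,
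\[
\cos(\Psi+\psi)=\frac1\Delta\frac d{dt}\sin(\Psi+\psi)+O(J\beta),
\]
so this cosine has time average $O(J\beta)$. Now average $r^2=N^{-2}\sum_{i,i'}\cos(\theta_i-\theta_{i'})$ over time. Pairs within one class form a fraction at most $2/J$, and pairs containing a rotor form a fraction $O(1/m)$. Hence
\[
R^2\le2/J+O(J\beta)+O(1/m)\le\eta^2 .
\]
At most $2N/J+n\le\eta N$ oscillators share an average frequency. This proves (a) and (c).

\emph{The locked branch.} Use Eq.~(\ref{lock}) with $\kappa\ge1+\eta$ and $|f|\le\kappa\xi/8$. The argument of the arcsine has modulus $O(m/K_0)$ inside the blocks and at most $3/4$ on the links. On the rotor bonds it is at most $(1+\chi)/(1+\eta)+O(\zeta)<1$. On each link, $d\phi_e/df\ge1/(\kappa\xi)$. Moving $f$ from $0$ to either end of its range therefore changes $\sum_e\phi_e$ by at least $n/8$. For large $N$ the sum passes through a multiple of $2\pi$, which proves (b).

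\emph{Placing general frequencies.} Take $\xi=\zeta$ and $n=N/m+O(1)$, and divide the cells evenly among the classes. For each cell we select a \emph{core} and a \emph{connector}. These are strings of frequencies $\nu$ within $O(\tau)$ of
\[
\Big(-\frac{3-\chi'}2a_j,\ a_j,\ a_j,\ a_j,\ -\frac{3+\chi'}2a_j,\ 0\Big)\qquad\text{and}\qquad(-a,\ a,\ a,\ -a),
\]
respectively. All their entries have modulus at most $5a$. The third node of a core is the rotor, and the middle bond of a connector is a link. We require the frequency gaps
\begin{equation}\label{gaps}
\rho=\Big(\frac{a_j}{2K_0}\Big)^{1/\alpha}\ \text{on the rotor bonds},\qquad\rho=\Big(\frac{3\xi}{4K_0}\Big)^{1/\alpha}\ \text{on the links},
\end{equation}
with relative error at most $\tau$. This gives the weights in (C3) and (C4). Since $\alpha>0$, we have $\rho\ll\tau$ for large $K_0$.

There are enough suitable frequencies. Cut an interval of length $\tau$ at the target value into pieces of length $\rho/\ell$, with an integer $\ell\ge1/\tau$. Group the pieces into triples, or pairs, spaced $\ell$ pieces apart. Drawing one frequency from each member gives at least $c_2\tau N$ disjoint candidates, where $c_2>0$ depends only on $g$. Only $10n\ll\tau N$ frequencies are needed in all, so they can be selected one string at a time.

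Before this selection, set aside fewer than $L$ of the frequencies closest to $\nu=0$, so that the number left at the end is a multiple $PL$ of $L$. Those set aside tend to zero as $N\to\infty$. Sort the $PL$ remaining frequencies and cut them into $L$ strata of $P$ each. For large $L$ and $m$, every stratum has width at most $\tau$.

Form $P$ \emph{packets}, each containing one frequency from every stratum, so as to minimize the sum of the squared packet sums. This is the idea behind the rearrangement algorithm \cite{puccetti}. Any two packet sums then differ by at most $\tau$. Otherwise the packet with the larger sum has the larger entry in some stratum, and exchanging the two entries lowers the sum of squares.

Order each packet by strata as $1,\,L/2+1,\,2,\,L/2+2,\dots,L/2,\,L$. At least $N/3$ frequencies lie between any two neighbors, so their gap is at least $d$. The first entry is below $-b/2$ and the last is above $b/2$. The gap is therefore also at least $d$ wherever a packet meets another packet, a core, a connector or a frequency set aside.

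Numbers with zero sum and size $O(\tau)$ can be ordered so that all partial sums are $O(\tau)$: always append one whose sign opposes the current sum. Apply this to the deviations of the packet sums from their mean. Order the cells in the same way, using the combined sum of core and connector. Deal out the packets in order, giving $\lfloor lP/n\rfloor$ of them to the first $l$ cells. Lay out the ring in the repeating pattern
\[
\text{connector},\quad\text{run of packets},\quad\text{core},\quad\text{run of packets},
\]
with the two runs in the ratio $(1-\chi):(1+\chi)$ up to one packet. Insert each frequency set aside between two packets, at different places.

The block sizes are correct up to $O(L)$, which gives (C1). Since $\sum_i\nu_i=0$, the mean packet sum is $O(n\tau/P)$. Each run thus has sum $O(\tau)$, which gives (C2). For the same reason, the mean contributions of the packets and of the cores and connectors cancel over the first $l$ cells up to $O(\tau)$. Hence $S_i=O(\tau)$ on every link, which gives (C4).

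\emph{Placing evenly spaced frequencies.} Now the $\nu_i$ are the odd multiples of $h/2$ in $[-1/2,1/2]$, and $a=1/80$. Take $n=N/m+O(1)$ even, with $N/2-5n=3P$ for an integer $P$. Round the gaps (\ref{gaps}) to multiples of $h$.

For each odd-numbered cell, select a core whose sum is exactly zero. Give the following cell the same class and the negative of that core. Select connectors of the form $(-x,x,x+\rho,-x-\rho)$, and place them in order of increasing $x$ with alternating overall signs. No magnitude need be used in two selections. Indeed, the rotor with its two neighbors, the first entry of a core, its last two entries, and a connector each depend on one free grid parameter. That parameter has at least $\tau N/2$ values, of which the magnitudes already used exclude $O(n)$.

Sort the $3P$ unused magnitudes into three equal strata, and let $x_l<y_l<z_l$ be the $l$th members of the strata. Then $y_l-x_l$ and $z_l-y_l$ are at least $Ph\ge1/7$. Deal out the packets
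\[
(-1)^l\,(z_l,\ x_l,\ -z_l,\ -y_l,\ -x_l,\ y_l),\qquad l=1,\dots,P,
\]
in this order, with the same layout as before. All gaps within blocks are at least $d$. Every packet, core and half connector has sum zero, so $S_i=0$ on all links. Conditions (C1)--(C4) now hold for any fixed $\xi\in(0,\zeta]$.

To estimate $R$, put $f=0$ in Eq.~(\ref{lock}). Bonds between strings then have $\phi_e=0$. Apart from its alternating sign, the phase gain across a packet is a smooth function of $(x_l,y_l,z_l)$, with size and gradient $O(1/K)$. The three sequences are monotone and bounded, so all partial sums of these gains are $O(1/K)$. The same argument applies to the connectors. The two rotor bonds of a core together gain
\[
\pm\Big[\arcsin\frac{1-\chi'+O(\zeta)}\kappa-\arcsin\frac{1+\chi'+O(\zeta)}\kappa\Big]=O(\sqrt\chi),
\]
its other bonds gain $O(1/K)$, and the gains of a core and its negative cancel exactly.

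Thus $\sum_e\phi_e=O(1/K)$. Adjusting $f$ to make this sum zero changes every partial sum by $O(1/K)$. All phases except those of the rotors then agree to within $O(\sqrt\chi+1/K_0)$, so $R\ge1-\eta$.

Finally, apply Lemma~\ref{l3} to whole cells, with $M=2m$, $w_-=a/(4K_0)$ and $\gamma=1/2$. The forcing is at most $1/K+\xi/K_0$, which is below $F_0$ if $\xi$ is small and $\kappa\ge\Lambda'$ is large. All phase differences within cells are then bounded in time. Equation (\ref{weighted}) is the gradient flow of
\[
W=\sum_i\left[S_i\phi_i+Kw_iH(\phi_i)\right].
\]
Since $S_i=0$ on the links, $W$ is bounded along the solution, and so $\int_0^\infty|\dot\theta|^2dt<\infty$. As $\ddot\theta$ is bounded, $\dot\theta\to0$. This proves (d) and completes the proof of Theorem~\ref{t2}.

\section{Discussion and conclusion}
We have proved that a nearest-neighbor Kuramoto ring supports ES with a hysteresis window independent of its size. In the unweighted ring, three oscillators near the mean frequency store a phase lag after each slip. The lag decays too slowly for the adjacent critical bonds to come to rest, and the resulting slips spread over a finite fraction of the ring.

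In the weighted ring, each rotor holds two unequal blocks near antiphase. Their forces on it cancel, as the junction currents of a dc SQUID do at half a flux quantum, and it keeps turning far above the locking threshold. Coupling through a drifting mediator is familiar from remote synchronization \cite{kumar}. Here it also keeps the mediator drifting.

The restrictions found in Ref.~\cite{chen} therefore belong to that particular configuration. With the same equation and the same frequencies, pure ES occurs for every $\alpha>0$, including $\alpha>1$, and the ratio of the forward to the backward threshold can exceed any bound. Coexistence of incoherence and locking in the weighted ring does not require a symmetric distribution.

The results have limits. The window $\delta$ in Theorem~\ref{t1} comes from compactness and is not explicit. That theorem separates the two branches by their frequencies and does not determine $R$ on the drifting branch. It also leaves open whether the drifting state of the unmodified configuration $\mathcal A_0$ lasts forever above $\epsilon=3/4$. Theorem~\ref{t2} needs large cells, large $\epsilon_0$ and large $N$. The frequency differences between its blocks are of order $1/m$, small although independent of $N$, and we have shown $R\approx1$ on its locked branch only for evenly spaced frequencies. Negative $\alpha$, and the widest loop possible without weights, remain to be studied.

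\end{document}
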